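# Optimal Acceleration of SAGA, JacSketch and Error Feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

Variance reduced and compressed gradient methods keep a memory of past gradients. It has been an open question whether momentum can bring such estimators to the optimal rate without redesigning them. For the SAGA estimator, the best single-loop complexity was $O((n+n^{2/3}\sqrt\kappa)\log\frac1\epsilon)$. We answer the question positively by using expected smoothness at past iterates instead of at the solution. One deterministic momentum recursion then accelerates SAGA, the JacSketch family, SEGA and DIANA, while seeing only the gradient estimates they return. For SAGA it gives the complexity $O((n+\sqrt{n\kappa})\log\frac1\epsilon)$, with a linear speedup up to an explicit mini-batch size. The same argument gives an error feedback method for $\delta$-contractive compressors that needs $O(\delta^{-1}\sqrt\kappa\log\frac1\epsilon)$ rounds. This matches the known lower bound with no extra logarithmic factor.

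## 1. Introduction

We study the regularized finite-sum problem

$$x^*\in\arg\min_{x\in\mathbb R^d}\ F(x):=f(x)+\psi(x),\qquad f:=\frac1n\sum_{i=1}^n f_i. \tag{1}$$

Here $f_i$ is convex and $L_i$-smooth, $f$ is $L$-smooth and $\mu$-strongly convex, and $\psi$ is proper, closed and convex. We write $\bar L$ and $L_{\max}$ for the mean and the maximum of the $L_i$, take $L\le\bar L$, and set $\kappa:=L_{\max}/\mu$.

Many methods for (1) correct a cheap random measurement of the gradient with a memory of earlier measurements. Examples are SAGA (Defazio et al., 2014), JacSketch (Gower et al., 2021; Hanzely & Richtárik, 2019), SEGA (Hanzely et al., 2018) and DIANA (Mishchenko et al., 2019). SAGA needs $O((n+\kappa)\log\frac1\epsilon)$ stochastic gradients. For $\kappa\ge n$, the optimal order is $\sqrt{n\kappa}\log\frac1\epsilon$ (Woodworth & Srebro, 2016).

The direct methods that reach the optimal order build the estimator and the momentum together:

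- Katyusha (Allen-Zhu, 2017) pulls the iterates towards a snapshot at which a full gradient was computed.
- Lan & Zhou (2018) and Zhou et al. (2019) store a point for each sample and query $f_i$ at a location that depends on $i$. Point-SAGA (Defazio, 2016) needs the proximal map of each $f_i$.
- The accelerated relatives of SEGA and DIANA for (1) introduce a snapshot (Hanzely et al., 2020; Li et al., 2020).

The alternative is an outer loop of proximal subproblems (Lin et al., 2015; Carmon et al., 2022).

This leaves the following question: *can an estimator with memory be accelerated at the optimal rate just by passing its output to a momentum recursion?* Zhou et al. (2019) identify the obstacle for SAGA, whose table holds gradients taken at many different points. The unified theory of Gorbunov et al. (2020a) leaves acceleration aside, and recent work on classical momentum (Garg & Dereziński, 2026) concerns SGD without memory. The closest result is due to Driggs et al. (2022). Their scheme accepts the SAGA estimator unchanged, but its complexity at the best mini-batch size is $O((n+n^{2/3}\sqrt\kappa)\log\frac1\epsilon)$.

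The same difficulty arises with biased, $\delta$-contractive compressors. He et al. (2023) prove a lower bound of order $\delta^{-1}\sqrt\kappa\log\frac1\epsilon$ communication rounds. They approach it up to logarithmic factors by compressing each gradient many times. Accelerated error feedback methods without this inner loop have a worse power of $\delta$ (Qian et al., 2021b; Gao et al., 2025).

Our starting point is the work of Gazagnadou, Gower & Salmon (2019). They compute the *expected smoothness constant* of a sampling and read the step size and mini-batch size of SAGA off this constant. Their inequality compares a point with $x^*$, but its proof allows any second point. We apply it to all past iterates at once, with geometric weights. This lets us compare the memory with a virtual table that the algorithm never computes.

For SAGA with mini-batches of size $b$, we obtain the total complexity

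$$K_{\rm total}(b)=\left(15n+2b\sqrt{\frac L\mu}+15\sqrt{\frac{n-b}{n-1}\,\frac{nL_{\max}}{\mu}}\right)\log\frac1\epsilon. \tag{2}$$

This order was known for Katyusha. What is new is that it holds for the unmodified SAGA estimator, as one case of a theorem covering all the estimators above. Our error feedback bound is, to our knowledge, the first for any algorithm to match the lower bound without extra logarithms.

Section 2 defines the class of estimators and computes their constants. Section 3 accelerates them, and Section 4 derives the mini-batch size. Section 5 treats error feedback. The longer proofs are in the supplementary material.

## 2. Background

### 2.1 Estimators with memory

Let $G(x):=[\nabla f_1(x),\dots,\nabla f_n(x)]\in\mathbb R^{d\times n}$ be the Jacobian, and let $M_i$ denote column $i$ of a matrix $M$. At iteration $k$, an estimator holds a memory $J^k\in\mathbb R^{d\times n}$ and receives a point $x^k$. It returns a vector $g^k$ and updates its memory. We write $\mathbb E_k$ for expectation conditional on the past, which includes $x^k$ and $J^k$.

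For instance, $b$-nice SAGA draws a uniformly random set $S\subseteq[n]$ of size $b$ and sets

$$g^k=\frac1n\sum_{i=1}^nJ_i^k+\frac1b\sum_{i\in S}\big(\nabla f_i(x^k)-J^k_i\big),\qquad J_i^{k+1}=\begin{cases}\nabla f_i(x^k),&i\in S,\\ J_i^k,&i\notin S.\end{cases}$$

**Definition 1 (Memory estimator).** An estimator is a *memory estimator with refresh rate* $\rho\in(0,1]$ if there are Euclidean seminorms $|\cdot|$ and $|\cdot|_*$ on $\mathbb R^{d\times n}$, with $\rho|\cdot|_*^2\le|\cdot|^2$, such that

$$\mathbb E_kg^k=\nabla f(x^k),\qquad \mathbb E_k\|g^k-\nabla f(x^k)\|^2\le|J^k-G(x^k)|^2, \tag{3}$$

and, for every matrix $M$ determined by the past,

$$\mathbb E_k|J^{k+1}-M|_*^2\le|J^k-M|_*^2-|J^k-M|^2+|G(x^k)-M|^2. \tag{4}$$

Unaccelerated analyses, such as that of Gorbunov et al. (2020a), use an inequality like (4) with $M=G(x^*)$. For sketching methods it holds for every $M$.

**Proposition 1 (JacSketch).** Fix a Euclidean norm $\|\cdot\|_\circ$ on $\mathbb R^{d\times n}$. Let $\Pi^k$ be i.i.d. orthogonal projections for this norm, with $\mathbb E\|\Pi M\|_\circ^2\ge\rho\|M\|_\circ^2$ for all $M$, and let

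$$J^{k+1}=J^k+\Pi^k(G(x^k)-J^k).$$

Suppose $g^k$ is unbiased, with conditional variance at most $\nu\,\mathbb E_k\|\Pi^k(G(x^k)-J^k)\|_\circ^2$. Then Definition 1 holds with $|M|^2=\nu\,\mathbb E\|\Pi M\|_\circ^2$ and $|M|_*^2=\nu\|M\|_\circ^2$.

*Proof.* We have $J^{k+1}-M=(I-\Pi^k)(J^k-M)+\Pi^k(G(x^k)-M)$. Pythagoras' theorem gives (4) with equality. ∎

A finite $\nu$ exists whenever $g^k-\nabla f(x^k)$ is obtained from $G(x^k)-J^k$ by i.i.d. square-integrable linear maps. This is the case in JacSketch and in its generalization by Hanzely & Richtárik (2019).

### 2.2 Expected smoothness at an arbitrary anchor

For a differentiable function $h$, let $D_h(y,x):=h(y)-h(x)-\langle\nabla h(x),y-x\rangle$, and write $D:=D_f$. If $h$ is convex and $L_h$-smooth, then (Nesterov, 2004, Theorem 2.1.5)

$$\|\nabla h(x)-\nabla h(y)\|^2\le2L_hD_h(y,x). \tag{5}$$

**Definition 2 (Expected smoothness).** A memory estimator has expected smoothness constant $\mathcal L\ge0$ if

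$$|G(x)-G(y)|^2\le2\mathcal L\,D(y,x)\qquad\text{for all }x,y\in\mathbb R^d. \tag{6}$$

This differs from the definition of Gazagnadou et al. (2019) in two ways. Neither point has to be $x^*$. Also, $|\cdot|$ only has to dominate a variance, so $\mathcal L$ can be smaller than $L$.

### 2.3 Constants of the usual estimators

**Proposition 2.** Definitions 1 and 2 hold with the following constants.

| Estimator | $\rho$ | $\mathcal L$ |
|---|---|---|
| $b$-nice SAGA, $n\ge 2$ | $b/n$ | $\frac1b\frac{n-b}{n-1}L_{\max}$ |
| SAGA with importance sampling, mean batch size at most $b\le n$ | $b/(2n)$ | $2\bar L/b$ |
| Loopless SVRG, sampling vector $v$, refresh probability $p$ | $p$ | $\max_i\mathbb E[L_vv_i]$ |
| SEGA with uniform coordinates | $1/d$ | $(d-1)L$ |
| DIANA with independent compressors of variance parameter $\omega$ | $1/(1+\omega)$ | $\omega L_{\max}/n$ |

*Proof.* Appendix A defines each estimator and verifies its constants. ∎

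## 3. Accelerating Memory Estimators

### 3.1 Algorithm and notation

Given $L$, $\mathcal L$ and $\rho$, set

$$\eta:=\frac1{2L+40\mathcal L},\quad \sigma:=16\eta\mathcal L,\quad \beta:=\frac\rho4,\quad \Lambda:=\frac1\eta+\frac{64\mathcal L}\rho,\quad c(\tau):=\frac{\sigma+\tau/2}\beta .$$

These parameters satisfy

$$\sigma\le\frac25,\qquad \eta\Lambda=1+\frac\sigma\beta\le\frac{2.6}\rho,\qquad 1+c(\tau)=\eta\Lambda+\frac\tau{2\beta},\qquad \Lambda\le2L+\frac{104\mathcal L}\rho. \tag{7}$$

> **Algorithm 1.** Input: $x^0\in\operatorname{dom}\psi$, any initial memory $J^0$, and weights $\tau_k\in(0,\frac12]$. Set $y^0=z^0=u^0=x^0$. For $k=0,1,2,\dots$:
>
> 1. $x^k=\tau_kz^k+\sigma u^k+(1-\tau_k-\sigma)y^k$.
> 2. Call the estimator once at $x^k$ to obtain $g^k$.
> 3. $z^{k+1}=\arg\min_z\big\{\langle g^k,z\rangle+\psi(z)+\frac\mu2\|z-x^k\|^2+\frac{\tau_k}{2\eta}\|z-z^k\|^2\big\}$.
> 4. $y^{k+1}=x^k+\tau_k(z^{k+1}-z^k)$.
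> 5. $u^{k+1}=(1-\beta)u^k+\beta y^k$.
>
> Output: $\bar x^{k+1}=\big(y^{k+1}+c(\tau_k)u^{k+1}\big)/(1+c(\tau_k))$.

The coupling is that of loopless Katyusha (Kovalev et al., 2020), with the small weight $\sigma$ used for mini-batches by Allen-Zhu (2017) and Qian et al. (2021a). We replace the random snapshot by the moving average $u^k$. No gradient is evaluated at $u^k$, and the estimator has no access to it.

Step 5 gives $u^k=\sum_{j\le k}\pi_j^ky^j$. The weights $\pi^k$ form a deterministic probability vector, with $\pi^0_0=1$ and $\pi_j^{k+1}=(1-\beta)\pi_j^k+\beta\mathbb 1_{j=k}$. For the analysis we average other quantities with the same weights:

$$W^k:=\sum_j\pi_j^kG(y^j),\qquad U_k:=\sum_j\pi_j^kY_j,\qquad \bar D_k:=\sum_j\pi_j^kD(y^j,x^k),$$

where $Y_j:=F(y^j)-F(x^*)$. We call $W^k$ the *virtual table*. Finally, let

$$Z_k:=\|z^k-x^*\|^2,\qquad N_k:=\frac4{1+\beta}|J^k-W^k|_*^2 .$$

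### 3.2 From the virtual table to a contraction

The virtual table moves slowly, so the memory can follow it. By expected smoothness, it also stays close to $G(x^k)$. The next lemma combines these two facts and is the main step of the analysis.

**Lemma 1 (Virtual table).** For any memory estimator satisfying (6),

$$\mathbb E_k\big[\|g^k-\nabla f(x^k)\|^2+N_{k+1}\big]\le(1-\beta)N_k+16\mathcal L\bar D_k+4\mathcal L\,D(y^k,x^k).$$

*Proof.* Put

$$A=|J^k-W^k|^2,\qquad B=|G(x^k)-W^k|^2,\qquad C=|G(x^k)-G(y^k)|^2.$$

Jensen's inequality and (6) give $B\le2\mathcal L\bar D_k$ and $C\le2\mathcal LD(y^k,x^k)$.

We have $W^{k+1}=W^k+\beta(G(y^k)-W^k)$. Young's inequality and $4\beta|\cdot|_*^2\le|\cdot|^2$ therefore give

$$N_{k+1}\le4|J^{k+1}-W^k|_*^2+4\beta|G(y^k)-W^k|_*^2\le4|J^{k+1}-W^k|_*^2+2B+2C.$$

The matrix $W^k$ is determined by the past, so (4) applies with $M=W^k$:

$$\mathbb E_kN_{k+1}\le4|J^k-W^k|_*^2-4A+6B+2C.$$

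By (3), the variance of $g^k$ is at most $2A+2B$. Also $A\ge4\beta|J^k-W^k|_*^2$. The left side of the lemma is thus at most

$$4(1-2\beta)|J^k-W^k|_*^2+8B+2C.$$

The claim follows from $1-2\beta\le\frac{1-\beta}{1+\beta}$. ∎

The two divergences in Lemma 1 appear with a negative sign in the usual analysis of accelerated stochastic methods (Lan, 2012; Allen-Zhu, 2017). They cancel, and we obtain a contraction of

$$\Phi_k(\tau):=Y_k+c(\tau)U_k+\eta N_k.$$

**Lemma 2 (One step).** Let $\mu\ge0$ and $\tau=\tau_k$, and define $q$ by $1/q=1/\beta+2\eta\Lambda/\tau$. Then

$$\mathbb E_k\Big[\Phi_{k+1}(\tau)+\Big(\frac{\tau^2}{2\eta}+\frac{\tau\mu}2\Big)Z_{k+1}\Big]\le(1-q)\Phi_k(\tau)+\frac{\tau^2}{2\eta}Z_k.$$

*Proof.* See Appendix B.1. ∎

### 3.3 Convergence

Both theorems below hold for every memory estimator satisfying (6). The initialization enters through

$$C_0:=4\big(F(x^0)-F(x^*)\big)+\frac4{\rho\Lambda}|J^0-G(x^0)|^2 .$$

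In particular, $J^0=0$ is allowed, so no full gradient is ever needed.

**Theorem 1 (Strongly convex case).** Let $\mu>0$ and $\tau_k\equiv\min\{\frac12,\eta\sqrt{2\mu\Lambda}\}$. For $\epsilon\in(0,1)$, we have $\mathbb EF(\bar x^k)-F(x^*)\le\epsilon C_0$ whenever

$$k\ge K_{\rm iter}:=\left(\frac{15}\rho+2\sqrt{\frac L\mu}+15\sqrt{\frac{\mathcal L}{\rho\mu}}\right)\log\frac1\epsilon. \tag{8}$$

**Theorem 2 (Convex case).** Let $\mu=0$, $k_0=42/\rho$ and $\tau_k=8\eta\Lambda/(k+k_0)$. Then

$$\mathbb EF(\bar x^{k+1})-F(x^*)\le\frac{k_0^2C_0+32\Lambda\|x^0-x^*\|^2}{(k+k_0)^2}.$$

*Proof.* Both follow by iterating Lemma 2; see Appendices B.2 and B.3. ∎

## 4. Optimal Mini-Batch Sizes

An iteration of $b$-nice SAGA costs $b$ stochastic gradients. Inserting the constants of Proposition 2 into (8) and multiplying by $b$ gives (2). Only the middle term of (2) grows with $b$. Balancing it against the other two leads to

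$$b^*:=\min\left\{n,\ \left\lfloor n\sqrt{\frac\mu L}+\sqrt{\frac{nL_{\max}}L}\right\rfloor\right\}.$$

**Corollary 1.** For Algorithm 1 with $b$-nice SAGA,

$$K_{\rm total}(b)\le17\big(n+\sqrt{n\kappa}\big)\log\frac1\epsilon\quad\text{for }1\le b\le b^*,\qquad K_{\rm iter}(b^*)\le32\sqrt{\frac L\mu}\log\frac1\epsilon.$$

*Proof.* For $b\le b^*$ we have $b\sqrt{L/\mu}\le n+\sqrt{n\kappa}$, which gives the first bound. If $b^*<n$, then $2b^*\sqrt{L/\mu}\ge n+\sqrt{n\kappa}$, which gives the second. If $b^*=n$, then $\rho=1$ and $\mathcal L=0$, and the second bound is immediate. ∎

For $\kappa\ge n$, the size $b^*$ thus gives both the optimal order of stochastic gradients and the iteration count of Nesterov's full gradient method.

The other rows of Proposition 2 are used in the same way:

- **Importance sampling** gives SAGA an expected total complexity of $O\big((n+b\sqrt{L/\mu}+\sqrt{n\bar L/\mu})\log\frac1\epsilon\big)$.
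- **SEGA** needs $O(d\sqrt{L/\mu}\log\frac1\epsilon)$ partial derivatives, also when $\psi$ is not separable.
- **DIANA** needs $O\big((\omega+\sqrt{L/\mu}+\sqrt{\omega(1+\omega)\kappa/n})\log\frac1\epsilon\big)$ rounds. Each worker sends one compressed vector per round, where the method of Li et al. (2020) sends two.

## 5. Accelerating Error Feedback

In this section $\psi=0$ and $\mu>0$, and worker $i$ holds $f_i$. Its messages to the server pass through a *$\delta$-contractive* compressor $\mathcal C_i$, where $\delta\in(0,1]$. This means that, conditionally on the past,

$$\mathbb E\|\mathcal C_i(v)-v\|^2\le(1-\delta)\|v\|^2\qquad\text{for all }v.$$

The compressors may be biased, deterministic or correlated. Keeping the $s$ coordinates of largest magnitude is an example, with $\delta=s/d$.

We use error feedback (Seide et al., 2014; Stich et al., 2018) around a learned shift, following the approach of Gorbunov et al. (2020b) and Gao et al. (2024). The server takes a fraction $\beta$ of a step of Nesterov's method. Related recursions were used for SGD by Jain et al. (2018) and Ma & Yarats (2019).

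> **Algorithm 2.** Set $\eta=\frac1{2L_{\max}}$, $\tau=\sqrt{\eta\mu}$, $\beta=\frac\delta{66}$, $z^0=u^0=x^0$ and $e_i^0=h_i^0=0$. For $k=0,1,2,\dots$:
>
> 1. The server broadcasts $x^k=(\tau z^k+u^k)/(1+\tau)$.
> 2. Worker $i$ forms $v_i^k=e_i^k+\nabla f_i(x^k)-h_i^k$ and sends $m_i^k=\mathcal C_i(v_i^k)$.
> 3. Worker $i$ sets $e_i^{k+1}=v_i^k-m_i^k$ and $h_i^{k+1}=h_i^k+\beta m_i^k$.
> 4. The server, which tracks the mean of the $h_i^k$, forms $g^k=\frac1n\sum_i(h_i^k+m_i^k)$.
> 5. $z^{k+1}=(1-\beta)z^k+\beta\big((1-\tau)z^k+\tau x^k-\frac\tau\mu g^k\big)$.
> 6. $u^{k+1}=(1-\beta)u^k+\beta(x^k-\eta g^k)$.

**Theorem 3 (Error feedback).** The iterates of Algorithm 2 satisfy

$$\mathbb Ef(u^k)-f(x^*)\le\Big(1-\frac\delta{187\sqrt\kappa}\Big)^k\Big(4\big(f(x^0)-f(x^*)\big)+\frac1{4nL_{\max}}\sum_{i=1}^n\|\nabla f_i(x^0)\|^2\Big).$$

*Proof.* Appendix C compares the shifts with a virtual table. The compression errors are then absorbed by the same averaged divergence as in Lemma 1. ∎

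Algorithm 2 therefore needs $O(\delta^{-1}\sqrt\kappa\log\frac1\epsilon)$ rounds, the order of the lower bound of He et al. (2023). Each worker sends one compressed vector per round and never sends an uncompressed one.

## 6. Conclusions

Expected smoothness at arbitrary anchors, together with a refresh rate, is enough to accelerate an estimator with memory. The momentum parameters depend on the estimator only through these two constants. This gives the optimal complexity for the unmodified SAGA estimator, an accelerated version of the JacSketch family, and the optimal number of rounds under contractive compression.

Recursive biased estimators such as SARAH are not covered, and Theorem 3 requires $\psi=0$. We have not optimized the numerical constants or tested the methods experimentally.

---

# Supplementary Material

## A. Proof of Proposition 2

Write $\Delta_i=\nabla f_i(x^k)-J_i^k$. Suppose an unbiased estimator has variance at most $\sum_ia_i\|\Delta_i\|^2$ with $a_i\ge0$, and that for some $p_i\in(0,1]$,

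$$\mathbb E_k\|J_i^{k+1}-M_i\|^2\le(1-p_i)\|J_i^k-M_i\|^2+p_i\|\nabla f_i(x^k)-M_i\|^2. \tag{9}$$

Then Definition 1 holds with

$$|M|^2=\sum_ia_i\|M_i\|^2,\qquad |M|_*^2=\sum_i\frac{a_i}{p_i}\|M_i\|^2,$$

and any positive $\rho\le\min_ip_i$. By (5) and $\sum_iD_{f_i}=nD$, inequality (6) holds for any $\mathcal L\ge n\max_ia_iL_i$. This covers four rows of the table.

**$b$-nice SAGA.** Inequality (9) is an equality with $p_i=b/n$. The variance of a sample mean drawn without replacement is

$$\frac{n-b}{b(n-1)}\Big(\frac1n\sum_i\|\Delta_i\|^2-\Big\|\frac1n\sum_i\Delta_i\Big\|^2\Big).$$

We may thus take $a_i=\frac{n-b}{nb(n-1)}$.

**Importance sampling.** Each index enters $S$ independently, with probability $p_i=\min\{1,\frac{b(L_i+\bar L)}{2n\bar L}\}$. The columns in $S$ are refreshed, and

$$g^k=\frac1n\sum_iJ_i^k+\frac1n\sum_{i\in S}\frac{\Delta_i}{p_i}.$$

Then $\sum_ip_i\le b$ and $p_i\ge b/(2n)$, and (9) is an equality. The variance weights are $a_i=(1/p_i-1)/n^2$, so $na_iL_i\le2\bar L/b$.

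**SEGA.** Take $n=1$ and $f_1=f$. A uniformly random coordinate of $J^k$ is replaced by the corresponding partial derivative, and $g^k=J^k+d(J^{k+1}-J^k)$. Here $p_1=1/d$ and $a_1=d-1$.

**DIANA.** The compressors $Q_i$ are independent and unbiased, with $\mathbb E\|Q_i(v)-v\|^2\le\omega\|v\|^2$. With $p=1/(1+\omega)$, the estimator is

$$g^k=\frac1n\sum_i\big(J_i^k+Q_i(\Delta_i)\big),\qquad J_i^{k+1}=J_i^k+pQ_i(\Delta_i).$$

Independence gives $a_i=\omega/n^2$. The left side of (9) is at most

$$\|J_i^k-M_i\|^2+2p\langle J_i^k-M_i,\Delta_i\rangle+p\|\Delta_i\|^2,$$

which equals its right side with $p_i=p$.

**Loopless SVRG.** This row uses a different seminorm. Let $v\ge0$ be a square-integrable random vector with $\mathbb Ev_i=1$, and let $f_v=\frac1n\sum_iv_if_i$ be $L_v$-smooth. The estimator is $g^k=\frac1n\sum_i(J_i^k+v_i\Delta_i)$. With probability $p$ it sets $J^{k+1}=G(x^k)$, and otherwise $J^{k+1}=J^k$.

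Definition 1 holds with $|M|^2=\mathbb E\|Mv/n\|^2$ and $|M|_*^2=|M|^2/p$. The argument of Gazagnadou et al. (2019, Lemma 1) gives

$$|G(x)-G(y)|^2\le2\mathbb E[L_vD_{f_v}(y,x)]=\frac2n\sum_i\mathbb E[L_vv_i]D_{f_i}(y,x)\le2\max_i\mathbb E[L_vv_i]\,D(y,x).\qquad∎$$

## B. Proofs for Algorithm 1

### B.1 Proof of Lemma 2

Write

$$x=x^k,\qquad \xi=g^k-\nabla f(x),\qquad s=z^{k+1}-z^k,\qquad \ell(w)=f(x)+\langle\nabla f(x),w-x\rangle.$$

Let $\lambda=1-\tau-\sigma$. By (7) and $\tau\le\frac12$, we have $\lambda\ge\frac1{10}\ge\frac\sigma4$.

The point $y^{k+1}=x+\tau s$ is the convex combination $\tau z^{k+1}+\sigma\sum_j\pi_j^ky^j+\lambda y^k$. We use the smoothness of $f$, the convexity of $\ell+\psi$, and the identity $(\ell+\psi)(y)=F(y)-D(y,x)$. They give

$$Y_{k+1}\le\tau\big[(\ell+\psi)(z^{k+1})-F(x^*)\big]+\sigma(U_k-\bar D_k)+\lambda\big(Y_k-D(y^k,x)\big)+\frac{L\tau^2}2\|s\|^2. \tag{10}$$

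The objective in step 3 is $(\mu+\tau/\eta)$-strongly convex and is minimized at $z^{k+1}$. We compare its values at $z^{k+1}$ and $x^*$, and drop the term $\frac\mu2\|z^{k+1}-x\|^2$. Since $\ell(x^*)+\frac\mu2\|x^*-x\|^2\le f(x^*)$, we obtain

$$(\ell+\psi)(z^{k+1})-F(x^*)\le\frac\tau{2\eta}\big(Z_k-\|s\|^2\big)-\Big(\frac\tau{2\eta}+\frac\mu2\Big)Z_{k+1}-\langle\xi,z^{k+1}-x^*\rangle. \tag{11}$$

Because $\mathbb E_k\xi=0$,

$$-\tau\,\mathbb E_k\langle\xi,z^{k+1}-x^*\rangle=-\tau\,\mathbb E_k\langle\xi,s\rangle\le\eta\,\mathbb E_k\|\xi\|^2+\frac{\tau^2}{4\eta}\mathbb E_k\|s\|^2.$$

Insert (11) into (10). The total coefficient of $\|s\|^2$ is nonpositive because $\eta L\le\frac12$. Hence

$$\mathbb E_k\Big[Y_{k+1}+\Big(\frac{\tau^2}{2\eta}+\frac{\tau\mu}2\Big)Z_{k+1}\Big]\le\sigma U_k+\lambda Y_k+\frac{\tau^2}{2\eta}Z_k+\eta\,\mathbb E_k\|\xi\|^2-\sigma\bar D_k-\lambda D(y^k,x).$$

Now add $\eta$ times the inequality of Lemma 1. The variance cancels. The divergences can be dropped, since $16\eta\mathcal L=\sigma$ and $4\eta\mathcal L\le\lambda$.

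Next add $c=c(\tau)$ times the identity $U_{k+1}=(1-\beta)U_k+\beta Y_k$. Since $c\beta=\sigma+\tau/2$, the left side of Lemma 2 is at most

$$\Big(1-\frac\tau2\Big)Y_k+\Big(1-\frac\tau{2c}\Big)cU_k+(1-\beta)\eta N_k+\frac{\tau^2}{2\eta}Z_k.$$

By (7), $1/q=2/\tau+2c/\tau$, and by definition $1/q\ge1/\beta$. So each of the three factors is at most $1-q$. ∎

### B.2 Proof of Theorem 1

Let $\Psi_k=\Phi_k(\tau)+(\frac{\tau^2}{2\eta}+\frac{\tau\mu}2)Z_k$ and $Q=\sqrt{2\Lambda/\mu}$. Lemma 2 gives $\mathbb E\Psi_{k+1}\le(1-1/T)\,\mathbb E\Psi_k$, where

$$T=\max\Big\{\frac1\beta+\frac{2\eta\Lambda}\tau,\ 1+\frac\tau{\eta\mu}\Big\}.$$

The choice of $\tau$ gives $\tau/(\eta\mu)\le Q$ and $2\eta\Lambda/\tau=\max\{4\eta\Lambda,Q\}$. By (7),

$$T\le\frac{14.4}\rho+Q\le\frac{15}\rho+2\sqrt{\frac L\mu}+15\sqrt{\frac{\mathcal L}{\rho\mu}}.$$

By convexity, $F(\bar x^k)-F(x^*)\le\Psi_k/(1+c)$. It remains to bound $\Psi_0/(1+c)$. We have

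$$1+c\ge\eta\Lambda\ge1,\qquad \frac{\tau^2}\eta\le2\mu\eta\Lambda,\qquad \frac\mu2Z_0\le Y_0=U_0,\qquad N_0\le\frac4\rho|J^0-G(x^0)|^2.$$

Therefore $\Psi_0/(1+c)\le Y_0+N_0/\Lambda+\frac52Y_0\le C_0$. ∎

### B.3 Proof of Theorem 2

By (7), $\tau_k\le\tau_0\le20.8/42<\frac12$. Put $t_k=k+k_0$. In Lemma 2 we have $1/q=4/\rho+t_k/4\le t_k/2$, so $t_k^2(1-q)\le(t_k-1)^2$. Multiplying the lemma by $t_k^2$ gives

$$\mathbb E_k\big[t_k^2\Phi_{k+1}(\tau_k)+32\eta\Lambda^2Z_{k+1}\big]\le(t_k-1)^2\Phi_k(\tau_k)+32\eta\Lambda^2Z_k.$$

For $k\ge1$ we have $\Phi_k(\tau_k)\le\Phi_k(\tau_{k-1})$, so these inequalities telescope:

$$t_k^2\,\mathbb E\Phi_{k+1}(\tau_k)\le k_0^2\Phi_0(\tau_0)+32\eta\Lambda^2Z_0.$$

Since $1+c(\tau_0)=\eta\Lambda(1+\frac{16}{42})$, we have $\Phi_0(\tau_0)\le\eta\Lambda C_0$. Dividing by $1+c(\tau_k)\ge\eta\Lambda$ and using the convexity of $F$ finishes the proof. ∎

## C. Proof of Theorem 3

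In this appendix $\eta,\tau,\beta$ are the parameters of Algorithm 2, $f^*=f(x^*)$, and $|M|^2=\frac1n\sum_i\|M_i\|^2$. By (5), expected smoothness holds in the form

$$\eta\,|G(x)-G(y)|^2\le D(y,x). \tag{12}$$

### C.1 Virtual iterates

Let $e^k=\frac1n\sum_ie_i^k$, so that $g^k=\nabla f(x^k)+e^k-e^{k+1}$. As in Stich et al. (2018), we introduce error-free sequences. Define $\hat z^k$ and $\hat u^k$ by steps 5 and 6, started at $x^0$, with the same points $x^k$ but with $\nabla f(x^k)$ in place of $g^k$.

Let $p^0=r^0=0$ and

$$p^{k+1}=(1-\beta)p^k+\beta(\beta e^k),\qquad r^{k+1}=(1-\beta\tau)r^k+\beta\tau(\beta e^k).$$

Using $\tau^2/\mu=\eta$, induction on $k$ gives

$$u^k-\hat u^k=\eta(\beta e^k-p^k),\qquad \tau(z^k-\hat z^k)=\eta(\beta e^k-r^k). \tag{13}$$

Step 1 of the algorithm can therefore be written as

$$\tau(x^k-\hat z^k)=\hat u^k-x^k+\zeta^k,\qquad \zeta^k:=\eta(2\beta e^k-p^k-r^k). \tag{14}$$

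Set $y^0=x^0$ and $y^{k+1}=x^k-\eta\nabla f(x^k)$. Then $\hat u^k=\sum_j\pi_j^ky^j$, where now $\pi^0_0=1$ and $\pi_j^{k+1}=(1-\beta)\pi_j^k+\beta\mathbb 1_{j=k+1}$. Define $W^k$, $U_k$ and $\bar D_k$ as in Section 3.1, with these points and weights. Let

$$\Phi_k:=U_k+\frac\mu2\|\hat z^k-x^*\|^2.$$

### C.2 Progress of the virtual iterates

Write $x=x^k$, $\nabla=\nabla f(x)$ and $z^+=(1-\tau)\hat z^k+\tau x-\frac\tau\mu\nabla$. We expand the square, then use the convexity of $\|\cdot\|^2$ and (14):

$$\frac\mu2\|z^+-x^*\|^2\le(1-\tau)\frac\mu2\|\hat z^k-x^*\|^2+\tau\Big[\frac\mu2\|x-x^*\|^2-\langle\nabla,x-x^*\rangle\Big]+(1-\tau)\langle\nabla,\hat u^k-x+\zeta^k\rangle+\frac\eta2\|\nabla\|^2.$$

By strong convexity, the bracket is at most $-(f(x)-f^*)$. We also have

$$\langle\nabla,\hat u^k-x\rangle=U_k-(f(x)-f^*)-\bar D_k,\qquad \langle\nabla,\zeta^k\rangle\le\frac\eta8\|\nabla\|^2+\frac2\eta\|\zeta^k\|^2.$$

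Since $\eta L\le\frac12$, smoothness gives $D(y^{k+1},x)\le\frac\eta4\|\nabla\|^2$, and hence $f(y^{k+1})\le f(x)-\frac{3\eta}4\|\nabla\|^2$.

Adding these bounds leaves a gradient term of at most $-\frac\eta8\|\nabla\|^2\le-\frac{1-\tau}2D(y^{k+1},x)$. Thus

$$f(y^{k+1})-f^*+\frac\mu2\|z^+-x^*\|^2\le(1-\tau)\Big[\Phi_k-\bar D_k-\frac12D(y^{k+1},x)+\frac2\eta\|\zeta^k\|^2\Big].$$

Now $\hat z^{k+1}=(1-\beta)\hat z^k+\beta z^+$ and $U_{k+1}=(1-\beta)U_k+\beta(f(y^{k+1})-f^*)$. By convexity,

$$\Phi_{k+1}\le(1-\beta\tau)\Phi_k-\beta(1-\tau)\Big[\bar D_k+\frac12D(y^{k+1},x^k)-\frac2\eta\|\zeta^k\|^2\Big]. \tag{15}$$

### C.3 The memory follows the virtual table

Let $\mathbf H^k$ and $\mathbf V^k$ be the matrices with columns $h_i^k$ and $\beta e_i^k$. Set

$$\mathbf A^k=\mathbf H^k+\mathbf V^k-W^k,\qquad \mathbf B^k=G(x^k)-W^k,\qquad \mathbf C^k=G(x^k)-G(y^{k+1}).$$

Let $\mathsf A_k=\mathbb E|\mathbf A^k|^2$, and define $\mathsf B_k,\mathsf C_k,\mathsf V_k$ in the same way. Let $\mathsf P_k=\mathbb E\|p^k\|^2$ and $\mathsf R_k=\mathbb E\|r^k\|^2$.

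We have $\|\beta e^k\|\le|\mathbf V^k|$, so the Cauchy–Schwarz inequality gives $\mathbb E\|\zeta^k\|^2\le4\eta^2(2\mathsf V_k+\mathsf P_k+\mathsf R_k)$. With (12) and Jensen's inequality, (15) becomes

$$\mathbb E\Phi_{k+1}\le(1-\beta\tau)\mathbb E\Phi_k-\beta(1-\tau)\eta\Big[\mathsf B_k+\frac12\mathsf C_k-16\mathsf V_k-8\mathsf P_k-8\mathsf R_k\Big]. \tag{16}$$

Steps 2 and 3 give $\mathbf H^{k+1}+\mathbf V^{k+1}=(1-\beta)\mathbf H^k+\mathbf V^k+\beta G(x^k)$, whatever the compressors return. Subtracting $W^{k+1}=(1-\beta)W^k+\beta G(y^{k+1})$ yields

$$\mathbf A^{k+1}=(1-\beta)\mathbf A^k+\beta(\mathbf V^k+\mathbf C^k).$$

The matrix with columns $\beta v_i^k$ equals $(1+\beta)\mathbf V^k+\beta(\mathbf B^k-\mathbf A^k)$. Moreover, $\sqrt{1-\delta}\,(1+\beta)\le(1-33\beta)(1+\beta)\le1-32\beta$. Contractivity and then convexity give

$$\mathbb E_k|\mathbf V^{k+1}|^2\le\big((1-32\beta)|\mathbf V^k|+\beta|\mathbf B^k-\mathbf A^k|\big)^2\le(1-32\beta)|\mathbf V^k|^2+\frac\beta{32}|\mathbf B^k-\mathbf A^k|^2.$$

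Applying convexity also to the recursions for $\mathbf A^k$, $p^k$ and $r^k$, we get

$$\begin{aligned}
\mathsf A_{k+1}&\le(1-\beta)\mathsf A_k+2\beta(\mathsf V_k+\mathsf C_k), &\qquad \mathsf P_{k+1}&\le(1-\beta)\mathsf P_k+\beta\mathsf V_k,\\
\mathsf V_{k+1}&\le(1-32\beta)\mathsf V_k+\tfrac\beta{16}(\mathsf A_k+\mathsf B_k), & \mathsf R_{k+1}&\le(1-\beta\tau)\mathsf R_k+\beta\tau\mathsf V_k.
\end{aligned}$$

Hence $\mathsf S_k:=16\mathsf P_k+\frac{16}\tau\mathsf R_k+2\mathsf V_k+\frac14\mathsf A_k$ satisfies

$$\mathsf S_{k+1}\le\mathsf S_k-\beta\Big[16\mathsf P_k+16\mathsf R_k+\frac{63}2\mathsf V_k+\frac18\mathsf A_k-\frac18\mathsf B_k-\frac12\mathsf C_k\Big]. \tag{17}$$

### C.4 Conclusion of the proof

The brackets in (16) and (17) add up to

$$8\mathsf P_k+8\mathsf R_k+\frac{31}2\mathsf V_k+\frac18\mathsf A_k+\frac78\mathsf B_k\ \ge\ \frac\tau2\mathsf S_k.$$

Therefore $\Psi_k:=\mathbb E\Phi_k+(1-\tau)\eta\mathsf S_k$ satisfies $\Psi_{k+1}\le(1-\frac{\beta\tau}2)\Psi_k$, where

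$$\frac{\beta\tau}2=\frac\delta{132\sqrt{2\kappa}}\ge\frac\delta{187\sqrt\kappa}.$$

It remains to return to the real iterate. Smoothness and $\|\nabla f(\hat u^k)\|^2\le2L(f(\hat u^k)-f^*)$ give

$$f(u^k)-f^*\le2\big(f(\hat u^k)-f^*\big)+L\|u^k-\hat u^k\|^2.$$

Jensen's inequality gives $f(\hat u^k)-f^*\le U_k$, and $\tau\le1/\sqrt2$ gives $1-\tau\ge\frac14$. Together with (13),

$$\mathbb Ef(u^k)-f^*\le2\,\mathbb EU_k+\eta(\mathsf V_k+\mathsf P_k)\le2\,\mathbb E\Phi_k+\frac\eta2\mathsf S_k\le2\Psi_k.$$

Finally, $\Phi_0\le2(f(x^0)-f^*)$ and $\mathsf S_0=\frac14|G(x^0)|^2$. So $2\Psi_0$ is at most the constant in Theorem 3. ∎
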